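\documentclass[12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{assu}{Assumption}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}

\newcommand{\R}{{\mathds R}}
\newcommand{\Z}{{\mathds Z}}
\newcommand{\one}{{\mathds 1}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bS}{{\boldsymbol\Sigma}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Polynomial Rates in the Strong Invariance Principle for $U$-Processes of Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
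We approximate the empirical $U$-process of a stationary sequence almost surely by a Gaussian process. If the mixing coefficients are $O(n^{-a})$ for some $a>1$, the error is $O(n^{1/q}\log^7n)$ with $q=\min\{a+1,4\}$. This holds for all monotone kernel functions under absolute regularity, and for kernel functions of bounded variation under strong mixing. The exponent is optimal for $a\leq3$, and $a>1$ cannot be relaxed. Under the assumptions of Wendler (2012), whose error term is $\sqrt n(\log n)^{-1/3840}$, we obtain $O(n^{3/11})$ for strongly mixing and $O(n^{1/3}\log^7n)$ for near epoch dependent sequences. For the ordinary empirical process, the result extends the rates of Dedecker, Merlev\`ede and Rio (2014) from absolute regularity to strong mixing and lowers their best exponent from $1/3$ to $1/4$. Polynomial rates for $U$-quantile processes and generalized linear statistics follow.
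\end{abstract}

\section{Introduction}

\subsection*{The Empirical $U$-Process}

Let $(X_n)_{n\in\Z}$ be a strictly stationary sequence of real random variables, and let $X,Y$ denote independent copies of $X_0$. Many estimators of location and scale are computed from the empirical distribution of the values $g(X_i,X_j)$, $i<j$, for a symmetric function $g$.

\begin{exa}\label{ex1}
The distances $|X_i-X_j|$ lead to the function $h(x,y,t)=\one_{\{|x-y|\leq t\}}$. Their lower quartile gives the scale estimator $Q_n$ of Rousseeuw and Croux \cite{rous}. In the same way, $h(x,y,t)=\one_{\{(x+y)/2\leq t\}}$ leads to the Hodges--Lehmann estimator.
\end{exa}

\begin{exa}\label{ex2}
Averaging $h(x,y,t)=\frac12(\one_{\{x\leq t\}}+\one_{\{y\leq t\}})$ over all pairs of observations gives the ordinary empirical distribution function.
\end{exa}

For fixed $t$, such averages are $U$-statistics. Their central limit theorem is due to Hoeffding \cite{hoef}; for dependent data see Yoshihara \cite{yosh}, Denker and Keller \cite{denk}, Dehling and Wendler \cite{dehl} and Giraudo \cite{gira}. Weak convergence of the process in $t$ under dependence was shown by Arcones and Yu \cite{arcy} and by Borovkova et al.\ \cite{boro}. A strong invariance principle was proved by Dehling et al.\ \cite{deh3} for independent data and by Wendler \cite{wend} for dependent data. The error term in \cite{wend} is $O(\sqrt n(\log n)^{-1/3840})$, and the mixing coefficients have to be $O(n^{-8})$. We know of no later improvement for $U$-processes. The aim of this paper is to find the right order of the error and the right mixing condition.

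\begin{defi}
A kernel function is a measurable $h:\R^3\to\R$ with $h(x,y,t)=h(y,x,t)$. We put
\[
U_n(t):=\frac{2}{n(n-1)}\sum_{1\leq i<j\leq n}h(X_i,X_j,t),\qquad U(t):=Eh(X,Y,t),
\]
with the convention $U_0=U_1=U$.
\end{defi}

With $h_1(x,t):=Eh(x,Y,t)-U(t)$ and $h_2(x,y,t):=h(x,y,t)-h_1(x,t)-h_1(y,t)-U(t)$, the Hoeffding decomposition reads
\begin{equation}\label{hoeff}
n(U_n(t)-U(t))=2\sum_{i=1}^nh_1(X_i,t)+\frac{2}{n-1}\sum_{1\leq i<j\leq n}h_2(X_i,X_j,t).
\end{equation}
The two sums are called the linear and the degenerate part.

\begin{assu}\label{ass1}
For all $x,y$, the function $t\mapsto h(x,y,t)$ is non-decreasing with limit $0$ at $-\infty$ and limit $1$ at $+\infty$. The function $U$ is continuous.
\end{assu}

We allow $t=\pm\infty$, with $h$ equal to its limit. Under absolute regularity, nothing more is required of $h$. In the other cases we use one of the following properties, the second of which goes back to \cite{denk}.

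\begin{defi}
The kernel function $h$ has bounded variation if the total variation of $x\mapsto h(x,y,t)$ is bounded uniformly in $y$ and $t$. It satisfies the variation condition if there is a constant $L_0$ such that for all $t\in\R$ and $\epsilon>0$
\[
E\sup_{|(x,y)-(X,Y)|\leq\epsilon}|h(x,y,t)-h(X,Y,t)|\leq L_0\epsilon.
\]
\end{defi}

The kernel functions in Examples \ref{ex1} and \ref{ex2} have bounded variation, whatever the distribution of $X_0$ is.

\subsection*{$U$-Quantiles and $GL$-Statistics}

Let $U_n^{-1}(p):=\inf\{t:U_n(t)\geq p\}$ and $t_p:=U^{-1}(p)$. For results on these quantiles, we need some smoothness of $U$.

\begin{assu}\label{ass2}
On an interval $[C_1,C_2]$, $U$ has a derivative $u$ which is bounded and bounded away from $0$. There are $\kappa\in(0,1]$ and $C$ such that for $t,t'\in[C_1,C_2]$
\[
|U(t')-U(t)-u(t)(t'-t)|\leq C|t'-t|^{1+\kappa}.
\]
\end{assu}

In \cite{wend} this is assumed with $\kappa=\frac14$. We fix a compact interval $\I\subset(U(C_1),U(C_2))$ and a finite signed measure $\pi$ on $\I$, and put
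\[
T_n:=\int_\I U_n^{-1}(p)\,\pi(dp),\qquad T:=\int_\I t_p\,\pi(dp).
\]
If $\pi$ consists of a bounded density and finitely many atoms, $T_n$ is a generalized linear statistic ($GL$-statistic) in the sense of Serfling \cite{serf}.

\subsection*{Dependence Conditions}

\begin{defi}
For $\sigma$-fields $\A,\mathcal B$, let
\[
\alpha(\A,\mathcal B):=\sup_{A\in\A,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|,\qquad
\beta(\A,\mathcal B):=E\sup_{B\in\mathcal B}|P(B|\A)-P(B)|.
\]
The coefficients $\alpha(k)$ of strong mixing and $\beta(k)$ of absolute regularity of a stationary sequence $(Z_n)_{n\in\Z}$ are obtained with $\A=\sigma(Z_j:j\leq0)$ and $\mathcal B=\sigma(Z_j:j\geq k)$.

If the $Z_n$ take values in a Polish space, $X_n=f((Z_{n+j})_{j\in\Z})$ for a measurable $f$, and
\[
E|X_0-E(X_0|Z_{-l},\ldots,Z_l)|=O(l^{-b}),
\]
we call $(X_n)$ near epoch dependent of order $b$ on $(Z_n)$.
\end{defi}

The next assumption also defines the exponent $\theta$ of our error term.

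\begin{assu}\label{ass3}
Let $a>1$, $q:=\min\{a+1,4\}$ and $a_0:=\min\{a,2\}$. One of the following four cases holds, and the corresponding $\theta$ is less than $\frac12$.
\begin{enumerate}
\item $(X_n)$ satisfies $\beta(k)=O(k^{-a})$. Here $\theta:=1/q$.
\item $(X_n)$ satisfies $\alpha(k)=O(k^{-a})$ and $h$ has bounded variation. Here $\theta:=1/q$.
\item $(X_n)$ satisfies $\alpha(k)=O(k^{-a})$, $E|X_0|^r<\infty$ for some $r>0$, and $h$ satisfies the variation condition. Here
\[
\theta:=\max\Big\{\frac1q,\ 1-\Big(\frac2{a_0}+\frac{r+1}{2ar}\Big)^{-1}\Big\}.
\]
\item $(X_n)$ is near epoch dependent of order $b>0$ on a sequence with $\beta(k)=O(k^{-a})$, and $h$ satisfies the variation condition. Here
\[
\theta:=1-\Big(\frac q{q-1}+\frac2b\Big)^{-1}.
\]
\end{enumerate}
\end{assu}

We always have $\theta\geq1/q$. In case 4, $\theta<\frac12$ forces $b>3$. We put $c:=a$ in cases 1--3 and $c:=\min\{a,b/2\}$ in case 4, so that $c>1$.

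The assumptions of \cite[Theorem 1]{wend} fall under case 3 with $a\geq8$, $r>\frac15$, or under case 4 with $a\geq8$, $b\geq12$. In the first situation $\theta<\frac3{11}$, and $\theta=\frac14$ as soon as $r\geq\frac3{13}$. In the second, $\theta\leq\frac13$.

\subsection*{Approximation by Kiefer--M\"uller Processes}

Most is known about the ordinary empirical process of Example \ref{ex2}. For independent data, Koml\'os, Major and Tusn\'ady \cite{kmt} obtained the error $O(\log^2n)$. Under strong mixing, Berkes and Philipp \cite{berk} ($a\geq8$) and Yoshihara \cite{yos2} ($a>3$) obtained $O(\sqrt n(\log n)^{-\epsilon})$, while weak convergence holds for all $a>1$ by a theorem of Rio \cite{rio}. Dedecker, Merlev\`ede and Rio \cite{dmr1} suggested that a strong approximation should also hold for all $a>1$. They proved one, with error $O(n^{1/2-\epsilon})$ and $\epsilon=(a-1)^2/(22(a+1)^2)$, for a coefficient of $\beta$-type which involves only half-lines.

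The closest result to ours is their later paper \cite{dmr2}. For absolutely regular sequences, also in several dimensions, it gives the error $n^{1/\min\{a+1,3\}}$ up to logarithms and shows that the exponent $1/(a+1)$ cannot be improved. Exponents down to $\frac14$ are known for partial sums of bounded real variables, see \cite{dmr3}. The sequential approximation of Mies and Steland \cite{mies} applies to vectors, but its error grows polynomially with the dimension.

Our main tool is Proposition \ref{pro1}, a coupling for strongly mixing vectors with exponent $1/q$ and logarithmic dependence on the dimension. It combines three known ideas:
\begin{itemize}
\item Vectors are embedded in a continuous martingale, as in Eldan et al.\ \cite{eldan}.
\item A martingale is completed to one with deterministic quadratic variation, as in Bolthausen \cite{bolt} and, for vectors, Belloni and Oliveira \cite{bell} and Cattaneo et al.\ \cite{catt}.
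\item Dyadic increments serve as coordinates, as in \cite{rio,dmr2}.
\end{itemize}
The new step is to perform the completion for the increments over all dyadic time intervals at once. The result is then exactly Gaussian. No Taylor expansion is needed, so third moments do not stop the argument at the exponent $\frac13$.

\section{Main Results}

\subsection*{Empirical $U$-Process}

By Lemma \ref{lem2} below, the series
\[
\Gamma(t,t'):=4\sum_{k\in\Z}\cov\big(h_1(X_0,t),h_1(X_k,t')\big)
\]
converges absolutely. By a Kiefer--M\"uller process we mean a centered Gaussian process $(K(t,s))_{t\in\R,s\geq0}$ which is a continuous function of $(U(t),s)\in[0,1]\times[0,\infty)$ and satisfies $EK(t,s)K(t',s')=\min\{s,s'\}\Gamma(t,t')$. The function $\Gamma$ may be degenerate.

\begin{theo}\label{theo1}
Let Assumptions \ref{ass1} and \ref{ass3} hold. On an extension of the probability space, there is a Kiefer--M\"uller process $K$ such that almost surely
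\[
\sup_{t\in\R,\ s\in[0,1]}\big|\lfloor ns\rfloor(U_{\lfloor ns\rfloor}(t)-U(t))-K(t,ns)\big|=O(n^\theta\log^7n).
\]
\end{theo}

Since $\theta<\frac12$, the functional central limit theorem and the functional law of the iterated logarithm of \cite[Corollary 1]{wend} carry over from $K$ to the empirical $U$-process under Assumptions \ref{ass1} and \ref{ass3}. For the ordinary empirical process we obtain:

\begin{cor}\label{cor1}
Let $\alpha(k)=O(k^{-a})$ with $a>1$, and let $F$ be the distribution function of $X_0$, not necessarily continuous. On an extension of the probability space, there is a centered Gaussian process $K$ with covariance function $\min\{s,s'\}\sum_{k\in\Z}\cov(\one_{\{X_0\leq t\}},\one_{\{X_k\leq t'\}})$ such that almost surely
\[
\sup_{t\in\R}\Big|\sum_{i=1}^n(\one_{\{X_i\leq t\}}-F(t))-K(t,n)\Big|=O\big(n^{1/\min\{a+1,4\}}\log^7n\big).
\]
\end{cor}

The following lower bound is a variant of \cite[Theorem 2.1]{dmr2}. We include a short proof for completeness.

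\begin{theo}\label{theo2}
Let $h$ be as in Example \ref{ex2} and $a>0$. There is a stationary sequence with uniform marginals and $\beta(k)=O(k^{-a})$ such that every process $K$ which is continuous in $t$ satisfies almost surely
\[
\limsup_{n\to\infty}\,(n\log n)^{-1/(a+1)}\sup_{t\in\R}|n(U_n(t)-U(t))-K(t,n)|\geq\frac12.
\]
\end{theo}

So in cases 1 and 2 the exponent in Theorem \ref{theo1} is optimal for $1<a\leq3$, and for $a=1$ not even the error $O(\sqrt n)$ can be achieved in general. We do not claim optimality for $a>3$, in cases 3 and 4, or for the power of the logarithm.

\subsection*{Bahadur Representation}

Let
\[
R_n(p):=U_n^{-1}(p)-t_p-\frac{p-U_n(t_p)}{u(t_p)},\qquad
\theta':=\max\Big\{\theta,\ \frac14+\frac1{4c},\ \frac{1-\kappa}2\Big\}<\frac12.
\]

\begin{theo}\label{theo3}
Under Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3}, almost surely
\[
\sup_{p\in\I}|R_n(p)|=O(n^{\theta'-1}\log^7n).
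\]
\end{theo}

Under the assumptions of \cite[Theorem 2]{wend} we get $\theta'=\frac38$, whereas the corresponding exponent there is always larger than $\frac38$. In cases 1 and 2 with $\kappa\geq\frac12$, we have $\theta'-1=-\frac34+\frac1{4a}$. As $a\to\infty$, this tends to the exponent $-\frac34$ found by Kiefer \cite{kief} for independent data.

\subsection*{$U$-Quantile Process and $GL$-Statistics}

\begin{theo}\label{theo4}
Let Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3} hold. With $K$ from Theorem \ref{theo1}, put $K'(p,s):=-K(t_p,s)/u(t_p)$. Then almost surely
\[
\sup_{p\in\I,\ s\in[0,1]}\big|\lfloor ns\rfloor(U^{-1}_{\lfloor ns\rfloor}(p)-t_p)-K'(p,ns)\big|=O(n^{\theta'}\log^7n).
\]
Moreover, $W(s):=\int_\I K'(p,s)\pi(dp)$ is a Brownian motion with variance parameter
\[
\sigma^2=\int_\I\int_\I\frac{\Gamma(t_p,t_{p'})}{u(t_p)u(t_{p'})}\,\pi(dp)\pi(dp'),
\]
and almost surely $\sup_{s\in[0,1]}|\lfloor ns\rfloor(T_{\lfloor ns\rfloor}-T)-W(ns)|=O(n^{\theta'}\log^7n)$.
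\end{theo}

\section{Preliminary Results}

Constants $C$ may change from one occurrence to the next. They never depend on $n$, on $t$ or on a dimension. We write $|\cdot|$ for the Euclidean norm of vectors and the Hilbert--Schmidt norm of matrices, $|\cdot|_\infty$ for the maximum norm, $|\cdot|_{\rm op}$ for the operator norm, and $\|\xi\|_s=(E|\xi|^s)^{1/s}$.

The dyadic intervals of $(0,2^\ell]$ are its subintervals $((i-1)m,im]$ with $m$ a power of two; $|I|$ denotes the length. Every $(0,k]$ with an integer $k\leq2^\ell$ is a disjoint union of dyadic intervals of different lengths.

We use three standard facts.
\begin{itemize}
\item \emph{Transfer} \cite[Theorem 6.10]{kall}. Let $(\xi,\eta)$ be a random element of a product of Polish spaces, and let $\tilde\xi$ have the law of $\xi$. Then there is a function $\tilde\eta$ of $\tilde\xi$ and of an independent uniform variable such that $(\tilde\xi,\tilde\eta)$ has the law of $(\xi,\eta)$.
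\item \emph{The von Bahr--Esseen inequality} \cite{bahr}. For martingale differences $D_i$ and $1\leq s\leq2$, $E|\sum D_i|^s\leq2\sum E|D_i|^s$.
\item \emph{The Burkholder--Davis--Gundy inequality.} For a continuous martingale $M$ with $M_0=0$ and $q\geq2$, $E(\tr\langle M\rangle_t)^{q/2}\leq C_qE|M_t|^q$.
\end{itemize}
Both inequalities hold in every Euclidean space with constants independent of the dimension. To see this, apply the scalar versions to the inner product with an independent standard normal vector and average, using Jensen's inequality for the second.

\begin{lem}\label{lem1}
Let $\xi$ be a $\mathcal B$-measurable random element of a Euclidean space with $|\xi|\leq1$. For $1\leq s\leq4$ and an absolute constant $C$,
\[
E|E(\xi|\A)-E\xi|^s\leq C\alpha(\A,\mathcal B).
\]
\end{lem}

\begin{proof}
By Dehling and Philipp \cite[Lemma 2.2]{dehp}, $|E\langle\eta,\xi\rangle-\langle E\eta,E\xi\rangle|\leq C\alpha(\A,\mathcal B)$ for every $\A$-measurable $\eta$ with $|\eta|\leq1$, with $C$ independent of the dimension. Let $\eta$ be the unit vector in the direction of $E(\xi|\A)-E\xi$. This gives the case $s=1$, and the other cases follow from $|E(\xi|\A)-E\xi|\leq2$.
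\end{proof}

\subsection*{A Coupling for Strongly Mixing Vectors}

\begin{prop}\label{pro1}
Let $2<q\leq4$, $A\geq1$ and $n=2^\ell\geq2$. Let $(\G_t)_{t\geq0}$ be a complete, right-continuous filtration in which every martingale has a continuous version, and let $\xi$ be uniform on $[0,1]$ and independent of $\G_\infty$. Let $(Y_i)_{i\in\Z}$ be a stationary sequence of centered vectors in $\R^d$ with $|Y_i|\leq1$. Assume that $Y_i$ is $\G_i$-measurable for $i\geq1$ and that
\[
\alpha\big(\G_i,\sigma(Y_j:j\geq i+k)\big)\leq Ak^{1-q}\qquad(i\geq0,\ k\geq1).
\]
Put $S_k=\sum_{i=1}^kY_i$ and $\Sigma=\sum_{k\in\Z}EY_0Y_k^\top$. Then there is a random walk $(W_k)_{k\leq n}$ with $N(0,\Sigma)$ steps, measurable with respect to $\G_n\vee\sigma(\xi)$ and independent of $\G_0$, such that
\[
P\Big(\max_{k\leq n}|S_k-W_k|_\infty>C\ell^{9/2}(An)^{1/q}\sqrt{\log(nd)}\Big)\leq C\ell^{-2},
\]
where $C$ depends only on $q$.
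\end{prop}

\begin{proof}
Write $E_t=E(\cdot|\G_t)$ and $\gamma=2-2/q\in(1,2)$. Lemma \ref{lem1} gives
\begin{equation}\label{proj}
\|E_iY_{i+k}\|_q\leq CA^{1/q}k^{-1+1/q},\qquad\|E_iY_{i+k}\|_{q/2}\leq CA^{2/q}k^{-\gamma}.
\end{equation}
Let $M_t:=E_tS_n$, a continuous martingale. The letters $I,J$ denote dyadic intervals of $(0,n]$. For $I=(s,e]$ we write $S_I=S_e-S_s$ and $M_I=M_e-M_s$. Then $M_I=S_I+R_I$ with
\[
R_I:=E_e(S_n-S_e)-E_s(S_n-S_s)=-E_sS_I+(E_e-E_s)(S_n-S_e).
\]

\emph{Step 1: the martingale approximation.} We show that for every length $m$
\begin{equation}\label{step1}
\sum_{|I|=m}\|R_I\|_q^q\leq C\ell^qAn.
\end{equation}
Let $I=(s,e]$ have length $m$. For $\mu=m,2m,4m,\ldots$ put $e_\mu=\mu\lceil e/\mu\rceil+\mu$. Then $e_m=e+m$, $e_\mu\geq e+\mu$ and $e_{2\mu}-e_\mu\in\{\mu,2\mu\}$. Hence $(e+m,n]$, if it is not empty, is the disjoint union of a family $\mathcal W(I)$ of dyadic intervals with two properties: there are at most two of each length, and each $J\in\mathcal W(I)$ has a left endpoint $s_J\geq e+|J|$. We have
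\[
R_I=-E_sS_I+(E_e-E_s)(S_{\min\{e+m,n\}}-S_e)+\sum_{J\in\mathcal W(I)}(E_e-E_s)S_J.
\]
By \eqref{proj}, the first two terms have $L^q$ norm at most $C(Am)^{1/q}$. The sum of their $q$-th moments over the $n/m$ intervals $I$ is therefore at most $CAn$.

Now fix $J$ with $|J|=\mu$, and let $I$ run through the intervals of length $m$ with $J\in\mathcal W(I)$. The vectors $(E_e-E_s)S_J$ are bounded by $2\mu$, and they are increments of the martingale $E_tS_J$ over disjoint subintervals of $(0,s_J-\mu]$. By orthogonality and Lemma \ref{lem1},
\[
\sum_IE|(E_e-E_s)S_J|^q\leq(2\mu)^{q-2}E|E_{s_J-\mu}S_J|^2\leq C\mu^qA\mu^{1-q}=CA\mu.
\]
Summation over the $n/\mu$ intervals $J$ of length $\mu$ gives $CAn$. Minkowski's inequality over the at most $\ell+1$ values of $\mu$ proves \eqref{step1}.

\emph{Step 2: conditional covariances.} For $I=(s,e]$ with $|I|=m$, put
\[
\Delta_I:=\langle M\rangle_e-\langle M\rangle_s-m\Sigma,\qquad\bar\Delta_I:=E_s\Delta_I=E_s(M_IM_I^\top)-m\Sigma.
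\]
We claim that
\begin{equation}\label{step2}
\|\bar\Delta_I\|_{q/2}\leq C(Am)^{2/q}+\|R_I\|_q^2.
\end{equation}
Because $1<\gamma<2$,
\begin{equation}\label{double}
\sum_{i=1}^m\sum_{j=0}^\infty\max\{i,j\}^{-\gamma}\leq Cm^{2-\gamma}=Cm^{2/q}.
\end{equation}
For $i\geq1$ and $j\geq0$ we have
\[
\big\|E_s(Y_{s+i}Y_{s+i+j}^\top)-E(Y_{s+i}Y_{s+i+j}^\top)\big\|_{q/2}\leq CA^{2/q}\max\{i,j\}^{-\gamma}.
\]
For $i\geq j$ this is Lemma \ref{lem1}. For $j>i$, condition on $\G_{s+i}$ first and use \eqref{proj}. By \eqref{double}, $\|E_s(S_IS_I^\top)-E(S_IS_I^\top)\|_{q/2}\leq C(Am)^{2/q}$. Furthermore,
\[
|E(S_IS_I^\top)-m\Sigma|\leq CA^{2/q}\sum_{j\geq1}\min\{j,m\}j^{-\gamma}\leq C(Am)^{2/q}.
\]
The mixed term is
\[
E_s(S_IR_I^\top)=\sum_{i\in I}\sum_{j=e+1}^nE_s\big(Y_i(E_iY_j)^\top\big)-\sum_{i\in I}\sum_{j=s+1}^n(E_sY_i)(E_sY_j)^\top.
\]
By \eqref{proj} and $|Y_i|\leq1$, the summands have $L^{q/2}$ norm at most $CA^{2/q}(j-i)^{-\gamma}$ in the first sum and at most $CA^{2/q}\max\{i-s,j-s\}^{-\gamma}$ in the second. Both sums are thus bounded by $C(Am)^{2/q}$. Finally $\|E_s(R_IR_I^\top)\|_{q/2}\leq\|R_I\|_q^2$, and \eqref{step2} follows.

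\emph{Step 3: the quadratic variation.} We show that for every length $m$
\begin{equation}\label{step3}
\Big(\sum_{|I|=m}E|\Delta_I|^{q/2}\Big)^{2/q}\leq C\ell^3(An)^{2/q}.
\end{equation}
We use a dyadic decomposition of the kind found in Peligrad and Utev \cite{peli}. If $|J|=1$, let $D_J:=\Delta_J-\bar\Delta_J$. If $J$ has left half $J'$ and right half $J''$, let
\[
D_J:=\bar\Delta_{J'}+\bar\Delta_{J''}-\bar\Delta_J=\bar\Delta_{J''}-E_{s_J}\bar\Delta_{J''}.
\]
By telescoping, $\Delta_I=\bar\Delta_I+\sum_{J\subset I}D_J$. The $D_J$ of a fixed length are martingale differences.

For $|J|=1$, the Hilbert--Schmidt norm of the increment of $\langle M\rangle$ is at most its trace. So the Burkholder--Davis--Gundy inequality gives $\|D_J\|_{q/2}\leq C\|M_J\|_q^2\leq C(1+\|R_J\|_q^2)$. For $|J|>1$ we have $\|D_J\|_{q/2}\leq2\|\bar\Delta_{J''}\|_{q/2}$. By \eqref{step1} and \eqref{step2}, for every length $\mu$
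\[
\sum_{|J|=\mu}\big(E|\bar\Delta_J|^{q/2}+E|D_J|^{q/2}\big)\leq C\ell^qAn.
\]
As $1<q/2\leq2$, we can apply the von Bahr--Esseen inequality to $\sum_{J\subset I,|J|=\mu}D_J$. Summing over $I$ and using Minkowski's inequality over $\mu$, we obtain \eqref{step3}.

\emph{Step 4: all intervals at once.} Consider the continuous martingale
\[
\bM_t:=\big(M_{\min\{t,e\}}-M_{\min\{t,s\}}\big)_{I=(s,e]}\in\R^{(2n-1)d},
\]
so that $\bM_0=0$ and $\bM_n=(M_I)_I$. Let $\bS$ be the matrix with blocks $|I\cap J|\Sigma$. It is the covariance matrix of the dyadic increments of a random walk with $N(0,\Sigma)$ steps. The $(I,J)$ block of $\langle\bM\rangle_n-\bS$ is $\Delta_{I\cap J}$ if $I$ and $J$ are nested, and $0$ otherwise. For a unit vector $(x_I)_I$ and lengths $\mu\leq m$,
\[
\Big|\sum_{|I|=m}\ \sum_{J\subset I,|J|=\mu}x_I^\top\Delta_Jx_J\Big|\leq\sum_{|J|=\mu}|\Delta_J||x_J|\leq\Big(\sum_{|J|=\mu}|\Delta_J|^2\Big)^{1/2}\leq\Big(\sum_{|J|=\mu}|\Delta_J|^{q/2}\Big)^{2/q}.
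\]
We sum over all pairs of lengths. By \eqref{step3}, the $L^{q/2}$ norm of $|\langle\bM\rangle_n-\bS|_{\rm op}$ is at most $C\ell^5(An)^{2/q}$. Put
\[
\lambda:=\ell^7(An)^{2/q},\qquad\Omega_0:=\big\{|\langle\bM\rangle_n-\bS|_{\rm op}\leq\lambda,\ \max_I|R_I|\leq\sqrt\lambda\big\}.
\]
Markov's inequality and \eqref{step1} give $P(\Omega_0^c)\leq C\ell^{-2}$.

\emph{Step 5: completion.} Let $\tau$ be the infimum of the times $t$ at which $\langle\bM\rangle_t-\bS$ has an eigenvalue larger than $\lambda$, truncated at $n$. By continuity,
\[
V:=\bS+\lambda\Id-\langle\bM\rangle_\tau
\]
is positive semidefinite. Since $\langle\bM\rangle_t$ increases in the order of symmetric matrices, we have $\tau=n$ and $|V|_{\rm op}\leq2\lambda$ on $\Omega_0$.

From $\xi$ we generate a standard normal vector $\zeta$ and an independent uniform variable $\xi'$. Put $G:=\bM_\tau+V^{1/2}\zeta$. For every vector $x$,
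\[
E_0e^{\mathrm ix^\top G}=e^{-\frac12x^\top(\bS+\lambda\Id)x}\,E_0e^{\mathrm ix^\top\bM_\tau+\frac12x^\top\langle\bM\rangle_\tau x}=e^{-\frac12x^\top(\bS+\lambda\Id)x},
\]
because the exponential local martingale is bounded up to time $\tau$. So $G$ is $N(0,\bS+\lambda\Id)$ distributed and independent of $\G_0$.

By transfer, there are a random walk $W$ with $N(0,\Sigma)$ steps and a standard normal vector $\zeta'$, both functions of $(G,\xi')$, such that $G=(W_I)_I+\sqrt\lambda\zeta'$. In particular, $W$ is independent of $\G_0$. On $\Omega_0$,
\[
(S_I-W_I)_I=\sqrt\lambda\zeta'-V^{1/2}\zeta-(R_I)_I.
\]
Given $\G_n$, the coordinates of $V^{1/2}\zeta$ are centered normal, with variance at most $2\lambda$ on $\Omega_0$. A union bound over the fewer than $2nd$ coordinates shows that $\max_I|S_I-W_I|_\infty\leq C\sqrt{\lambda\log(nd)}$, except on an event of probability at most $P(\Omega_0^c)+1/n$. Each $S_k-W_k$ is a sum of at most $\ell+1$ terms $S_I-W_I$, which completes the proof.
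\end{proof}

\subsection*{The Gaussian Process}

From now on, Assumptions \ref{ass1} and \ref{ass3} are in force. In cases 1--3 we put $Z_n:=X_n$. Let $\eta:=1-1/c$.

\begin{lem}\label{lem2}
The series $\Gamma$ converges absolutely and a Kiefer--M\"uller process $K$ exists. For $n\geq2$ and $0<\epsilon\leq1$, with probability at least $1-Cn^{-2}$,
\begin{align}
\sup_{|U(t)-U(t')|\leq\epsilon}\ \sup_{s\leq n}|K(t,s)-K(t',s)|&\leq C\sqrt{n\epsilon^\eta\log(n/\epsilon)},\label{modt}\\
\sup_{t}\sup_{s\in[n,n+1]}|K(t,s)-K(t,n)|&\leq C\sqrt{\log n}.\label{mods}
\end{align}
\end{lem}

\begin{proof}
We first show $|\cov(h_1(X_0,t),h_1(X_k,t'))|\leq Ck^{-c}$ for $k\geq1$. In cases 1--3 this follows from Lemma \ref{lem1}. In case 4, let $X_i^{(l)}=E(X_i|Z_{i-l},\ldots,Z_{i+l})$. The variation condition and Markov's inequality give
\begin{equation}\label{ned}
E|h_1(X_0,t)-h_1(X_0^{(l)},t)|\leq P\big(|X_0-X_0^{(l)}|>l^{-b/2}\big)+L_0l^{-b/2}\leq Cl^{-b/2}.
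\end{equation}
With $l=\lfloor k/3\rfloor$, the covariance is at most $C(k^{-a}+k^{-b/2})$.

Thus $\Gamma$ converges absolutely, and it is positive semidefinite as a limit of covariance functions. By monotonicity, $E|h_1(X_0,t)-h_1(X_0,t')|\leq2|U(t)-U(t')|$. Hence
\[
E(K(t,1)-K(t',1))^2\leq C\sum_{k\geq0}\min\{|U(t)-U(t')|,k^{-c}\}\leq C|U(t)-U(t')|^\eta.
\]
By Dudley's entropy bound, there is a continuous version, and the supremum of $|K(t,1)-K(t',1)|$ over $|U(t)-U(t')|\leq\epsilon$ has expectation at most $C\sqrt{\epsilon^\eta\log(2/\epsilon)}$. Now \eqref{modt} and \eqref{mods} follow from scaling, Gaussian concentration and L\'evy's maximal inequality in $s$; see \cite{ledo} for these tools.
\end{proof}

\subsection*{Upper and Lower Kernels}

The following construction lets us treat the four cases together. It depends on $n=2^\ell\geq2$, which we suppress in the notation. Fix an integer $m_0\geq1/\eta$ and put
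\[
\delta:=n^{\theta-1},\qquad N:=n^{m_0}.
\]
Choose $-\infty=t_0<t_1<\dots<t_N=\infty$ with $U(t_j)=j/N$. (In this section and in the proof of Theorem \ref{theo1}, $t_j$ denotes these grid points.) We define an integer $w$, variables $X_i'$ and $\chi_i$, and kernels $g_j^\pm$ for $j=1,\ldots,N$:
\begin{itemize}
\item In cases 1 and 2, let $w=1$, $X_i'=X_i$, $\chi_i=0$, $g_j^-=h(\cdot,\cdot,t_{j-1})$ and $g_j^+=h(\cdot,\cdot,t_j)$.
\item In case 3, let $w=1$ and $X_i'=\delta\lfloor X_i/\delta\rfloor\one_{\{|X_i|\leq\delta^{-1/r}\}}$.
\item In case 4, let $w=\lceil\delta^{-2/b}\rceil$ and $X_i'=E(X_i|Z_{i-w},\ldots,Z_{i+w})$.
\item In cases 3 and 4, let $\chi_i=\one_{\{|X_i-X_i'|\geq\delta\}}$ and
\[
g_j^-(x,y)=\inf_{|x'-x|,|y'-y|<\delta}h(x',y',t_{j-1}),\qquad g_j^+(x,y)=\sup_{|x'-x|,|y'-y|<\delta}h(x',y',t_j).
\]
These functions are semicontinuous, hence measurable.
\end{itemize}
In all cases, $X_i'$ is a function of $Z_{i-w},\ldots,Z_{i+w}$. The kernels $g_j^\pm$ are symmetric, take values in $[0,1]$ and are non-decreasing in $j$. We put $g_0^\pm:=0$. The integer $w$ is non-decreasing in $n$, and by the definition of $\theta$
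\begin{equation}\label{window}
w\leq2n\delta^{q/(q-1)}.
\end{equation}
Let $f_j^\pm(x):=Eg_j^\pm(x,X_0')$ and $\mu_j^\pm:=Ef_j^\pm(X_0')$. We write
\[
L_j^\pm(k):=2\sum_{i=1}^k(f_j^\pm(X_i')-\mu_j^\pm),\qquad Q_j^\pm(k):=\sum_{1\leq i<i'\leq k}(g_j^\pm)_2(X_i',X_{i'}'),
\]
where $(g)_2$ is the degenerate part of a kernel $g$ with respect to the law of $X_0'$.

\begin{lem}\label{lem3}
We have $E\chi_0\leq C\delta$. For $t\in[t_{j-1},t_j]$,
\begin{gather}
g_j^-(X_i',X_{i'}')-\chi_i-\chi_{i'}\leq h(X_i,X_{i'},t)\leq g_j^+(X_i',X_{i'}')+\chi_i+\chi_{i'},\label{sand2}\\
f_j^-(X_i')-\mu_j^--\chi_i-C\delta\leq h_1(X_i,t)\leq f_j^+(X_i')-\mu_j^++\chi_i+C\delta,\label{sand1}\\
|\mu_j^\pm-U(t)|\leq C\delta,\qquad E|f_j^\pm(X_0')-\mu_j^\pm-h_1(X_0,t)|\leq C\delta.\label{close}
\end{gather}
\end{lem}

\begin{proof}
The bound for $E\chi_0$ is Markov's inequality; in case 4, note that $E|X_0-X_0'|\leq C\delta^2$. Inequality \eqref{sand2} holds by construction. It remains true if $(X_{i'},X_{i'}',\chi_{i'})$ is replaced by an independent copy of $(X_0,X_0',\chi_0)$. Taking expectations gives $\mu_j^--C\delta\leq U(t)\leq\mu_j^++C\delta$.

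In cases 3 and 4, take two independent copies $(X,X')$, $(Y,Y')$ of $(X_0,X_0')$. If $|X-X'|<\delta$ and $|Y-Y'|<\delta$, the square in the definition of $g_j^\pm(X',Y')$ lies within distance $3\delta$ of $(X,Y)$. The variation condition yields $\mu_j^+\leq U(t_j)+C\delta$ and $\mu_j^-\geq U(t_{j-1})-C\delta$. In cases 1 and 2 these inequalities are trivial. As $1/N\leq\delta$, the first part of \eqref{close} follows.

Integrating \eqref{sand2} over the independent copy now gives \eqref{sand1}. Finally, by \eqref{sand1} the centered variable $f_j^+(X_0')-\mu_j^+-h_1(X_0,t)$ has a negative part of expectation at most $C\delta$, so its $L^1$ norm is at most $C\delta$. The lower kernel is symmetric to this.
\end{proof}

\subsection*{The Linear Part}

We realize $(Z_i)$ on a special probability space. It carries $(Z_i)_{i\leq0}$, a standard Brownian motion $B$ and uniform variables $\xi_0,\xi_1,\ldots$, all independent. Using regular conditional distributions, we define recursively
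\[
Z_i=\Psi\big((Z_j)_{j<i},B_i-B_{i-1}\big),\qquad i\geq1,
\]
with $\Psi$ chosen so that $(Z_i)_{i\in\Z}$ has the given law. Let $(\G_t)$ be the augmented filtration generated by $(Z_i)_{i\leq0}$ and $B$. By the martingale representation theorem, all its martingales have continuous versions. Given $(Z_j)_{j\leq i}$, the sequence $(Z_j)_{j>i}$ is independent of $\G_i$. Therefore $\alpha(\G_i,\sigma(Z_j:j\geq i+k))\leq Ck^{-a}$.

\begin{lem}\label{lem4}
For every $n=2^\ell\geq2$, there is a Kiefer--M\"uller process $(K_n(t,s))_{t\in\R,s\leq n}$ which is measurable with respect to $\G_{2n+w}\vee\sigma(\xi_\ell)$, is independent of $\G_{n+w}$ and has the following property. With probability at least $1-C\ell^{-2}$,
\[
|L_j^\pm(n+k)-L_j^\pm(n)-K_n(t,k)|\leq C\ell^7n^\theta
\]
for both signs, all $k\leq n$, all $j$ and all $t\in[t_{j-1},t_j]$.
\end{lem}

\begin{proof}
Form the vector with coordinates $f_{j''}^\pm(X_{n+i}')-f_{j'}^\pm(X_{n+i}')$, indexed by the two signs and the dyadic intervals $(j',j'']$ of $(0,N]$. For a fixed sign and length, these coordinates are non-negative with sum at most $1$. Let $Y_i$ be this vector, centered and divided by $\sqrt{8(m_0\ell+1)}$. Then $|Y_i|\leq1$, and the dimension is less than $4N$.

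The sequence $(Y_i)$ is adapted to $(\G_{n+w+t})_{t\geq0}$. Its mixing coefficients with respect to this filtration are at most $C\min\{1,(w/k)^a\}\leq C(w/k)^{q-1}$. So Proposition \ref{pro1} applies with $A=Cw^{q-1}$, and \eqref{window} gives $(An)^{1/q}\leq Cn\delta=Cn^\theta$. Each $f_j^\pm$ is a sum of at most $m_0\ell+1$ dyadic increments. We obtain a Gaussian random walk $W=(W_j^\pm(k))$, independent of $\G_{n+w}$, whose steps have the long-run covariance of the variables $2f_j^\pm(X_i')$. With probability at least $1-C\ell^{-2}$,
\[
\max_{\pm,j,k\leq n}|L_j^\pm(n+k)-L_j^\pm(n)-W_j^\pm(k)|\leq C\ell\cdot\ell^{1/2}\cdot\ell^{5}n^\theta.
\]

The joint long-run covariance of the variables $2f_j^\pm(X_i')$ and $2h_1(X_i,t)$ exists, by the argument of Lemma \ref{lem2}, and is positive semidefinite. By transfer, we can construct $K_n$ from $W$ and an unused uniform variable generated by $\xi_\ell$, such that $(W,K_n)$ is jointly Gaussian with independent increments in time and this covariance per unit of time. Then $K_n$ is independent of $\G_{n+w}$.

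The step variance of $W_j^\pm(k)-K_n(t_j,k)$ is $4\sum_{i\in\Z}\cov(d_0,d_i)$, where $d_i=f_j^\pm(X_i')-\mu_j^\pm-h_1(X_i,t_j)$. For $i\geq1$,
\[
|\cov(d_0,d_i)|\leq C\min\big\{\delta,\ (w/i)^a+i^{-b/2}\big\},
\]
where the term $i^{-b/2}$ is present only in case 4. The first bound, which also holds for $i=0$, is due to \eqref{close}. The second is trivial for $i<3w$, and otherwise follows from mixing and \eqref{ned} with $l=\lfloor i/3\rfloor$. In case 4 we have $\delta^{1-2/b}\leq w\delta$. So the step variance is at most
\[
Cw\delta^{1-1/a}\leq Cn\delta^{q/(q-1)+1-1/a}\leq Cn\delta^2,
\]
by \eqref{window} and $q-1\leq a$. A union bound for normal variables gives
\[
\max_{\pm,j,k\leq n}|W_j^\pm(k)-K_n(t_j,k)|\leq C\sqrt\ell\,n\delta=C\sqrt\ell\,n^\theta
\]
with probability at least $1-1/n$. Finally, \eqref{modt} with $\epsilon=1/N$ bounds $|K_n(t,k)-K_n(t_j,k)|$ by $C\sqrt\ell$ for $t\in[t_{j-1},t_j]$, since $N^\eta\geq n$.
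\end{proof}

\subsection*{The Degenerate Part}

The counting of indices in the next proof is that of Yoshihara \cite{yosh}. We apply it to a sum over the increments in $t$, so that uniformity in $t$ costs only logarithms.

\begin{lem}\label{lem5}
For $n=2^\ell\geq2$ and both signs, $\big\|\max_{j\leq N,\,k\leq n}|Q_j^\pm(k)|\big\|_2\leq C\ell^3n^{1+\theta}$.
\end{lem}

\begin{proof}
Fix the sign, and let $J=(j',j'']$ run through the dyadic intervals of $(0,N]$ of a fixed length. Put $g^J:=(g_{j''}^\pm-g_{j'}^\pm)_2$ and
\[
\Phi(x_1,x_2,x_3,x_4):=\sum_Jg^J(x_1,x_2)g^J(x_3,x_4).
\]
Monotonicity in $j$ implies $\sum_J|g^J|\leq4$, so $|\Phi|\leq16$. In each argument, $\Phi$ integrates to zero with respect to the law $P'$ of $X_0'$. In case 2, the $g^J$ have uniformly bounded variation in each argument. As $\sum_J|g^J|\leq4$, the same is true for $\Phi$.

For indices $i_1,\ldots,i_4\leq n$, let $m$ be the larger of the gap between the two smallest and the gap between the two largest. If $m\geq1$, one index, say $i_1$, lies to the left or to the right of the other three, at distance $m$. Let $P_\A'$ be the conditional law of $X_{i_1}'$ given the $\sigma$-field $\A$ of the other three variables. Then
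\[
\phi:=|E\Phi(X_{i_1}',\ldots,X_{i_4}')|\leq E\Big|\int\Phi(x,X_{i_2}',X_{i_3}',X_{i_4}')\,(P_\A'-P')(dx)\Big|.
\]
We bound the right hand side separately in the four cases.

\emph{Cases 1 and 4.} Absolute regularity gives $\phi\leq C\min\{1,(w/m)^a\}$.

\emph{Case 3.} The variable $X_0'$ takes $\nu\leq C\delta^{-(r+1)/r}$ values. We apply the Cauchy--Schwarz inequality and Lemma \ref{lem1} to the vector of their indicators and get
\[
\phi\leq16E\sum_x|P_\A'(\{x\})-P'(\{x\})|\leq C\sqrt\nu\,m^{-a}.
\]

\emph{Case 2.} Bounded variation gives $\phi\leq CE\sup_H|P_\A'(H)-P'(H)|$, where $H$ runs through the open and closed left half-lines. (This is a coefficient of Dedecker and Prieur \cite{depr}.) Let $\nu\geq2$ be a power of two of order $m^a$. The open and closed half-lines ending at the $i/\nu$-quantiles of $P'$, $0<i<\nu$, together with $\emptyset$ and $\R$, can be arranged in a chain $H_0\subset\dots\subset H_{2\nu}$, repetitions allowed. Every $H$ is a member of the chain or lies between two members whose $P'$-measures differ by at most $1/\nu$. So
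\[
\sup_H|P_\A'(H)-P'(H)|\leq\frac1\nu+\max_i|P_\A'(H_i)-P'(H_i)|.
\]
For each fixed length, the indicators of the sets $H_{i''}\setminus H_{i'}$ with $(i',i'']$ dyadic form a vector of norm at most $1$. Lemma \ref{lem1}, applied once for each length, gives $\phi\leq Cm^{-a}\log(m+1)$.

Let $v:=\delta^{-(r+1)/(2ar)}$ in case 3 and $v:=w$ otherwise. In all cases we have shown that
\[
\phi\leq C\ell\min\{1,(v/m)^a\}\leq C\ell(v/m)^{a_0}.
\]
Moreover $v\leq2n\delta^{2/a_0}$. In case 3 this follows from the definition of $\theta$. In the other cases it follows from \eqref{window}, because $q/(q-1)\geq2/a_0$. At most $Cn^2(m+1)$ quadruples have a given value of $m$, so
\begin{equation}\label{quad}
\sum_{i_1,\ldots,i_4=1}^n|E\Phi(X_{i_1}',\ldots,X_{i_4}')|\leq Cn^2+C\ell n^{2+a_0}\delta^2\sum_{m=1}^nm^{1-a_0}\leq C\ell^2n^4\delta^2.
\end{equation}

For a dyadic interval $I$ of $(0,n]$, let $Q_I^J:=\sum_{i'\in I}\sum_{1\leq i<i'}g^J(X_i',X_{i'}')$. If the lengths of $I$ and $J$ are fixed, $\sum_{I,J}E(Q_I^J)^2$ is at most the left hand side of \eqref{quad}. Hence $\|\max_{I,J}|Q_I^J|\|_2\leq C\ell n^2\delta$. Every $Q_j^\pm(k)$ is a sum of terms $Q_I^J$, at most one for each of the $O(\ell^2)$ pairs of lengths. This proves the lemma.
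\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{theo1}]
By transfer, it suffices to construct $K$ on the special probability space. Let $K_n$, $n=2,4,8,\ldots$, be the processes of Lemma \ref{lem4}. Since $w$ is non-decreasing in $n$, the processes preceding $K_n$, $n=2^\ell$, are measurable with respect to $\G_{n+w}\vee\sigma(\xi_1,\ldots,\xi_{\ell-1})$. This $\sigma$-field is independent of $K_n$, so the $K_n$ are independent. We generate $K$ for $s\leq2$ from $\xi_0$ and put
\[
K(t,n+s):=K(t,n)+K_n(t,s),\qquad0\leq s\leq n,\quad n=2,4,8,\ldots
\]
This is a Kiefer--M\"uller process.

Write $L(t,k):=2\sum_{i\leq k}h_1(X_i,t)$ and $\Theta:=n\delta+\sum_{i\leq2n}\chi_i$. For $n=2^\ell$, each of the following holds with probability at least $1-C\ell^{-2}$:
\begin{enumerate}
\item[(i)] the bound of Lemma \ref{lem4};
\item[(ii)] $\Theta\leq\ell^2n^\theta$, by Lemma \ref{lem3} and Markov's inequality;
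\item[(iii)] $\max_{j,k\leq n}|L_j^+(k)-L_j^-(k)|\leq C\ell^7n^\theta$, by Lemma \ref{lem4} and stationarity;
\item[(iv)] $\max_{\pm,j,k\leq n}|Q_j^\pm(k)|\leq\ell^4n^{1+\theta}$, by Lemma \ref{lem5}.
\end{enumerate}
By the Borel--Cantelli lemma, almost surely all four hold for all large $\ell$.

We begin with the linear part. Let $t\in[t_{j-1},t_j]$ and $k\leq n$. By \eqref{sand1},
\[
L_j^-(n+k)-L_j^-(n)-C\Theta\leq L(t,n+k)-L(t,n)\leq L_j^+(n+k)-L_j^+(n)+C\Theta.
\]
So (i) and (ii) give $|L(t,n+k)-L(t,n)-K_n(t,k)|\leq C\ell^7n^\theta$. Summing over the blocks, we obtain almost surely
\begin{equation}\label{lin}
\sup_t|L(t,k)-K(t,k)|=O(k^\theta\log^7k)\qquad(k\to\infty).
\end{equation}

For the degenerate part, let $n/2<k\leq n$. We sum \eqref{sand2} over $i<i'\leq k$ and use \eqref{close} and the decomposition \eqref{hoeff} for the kernels $g_j^\pm$:
\[
L_j^-(k)+\frac{2Q_j^-(k)}{k-1}-C\Theta\leq k(U_k(t)-U(t))\leq L_j^+(k)+\frac{2Q_j^+(k)}{k-1}+C\Theta.
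\]
By \eqref{sand1}, also $L_j^-(k)-C\Theta\leq L(t,k)\leq L_j^+(k)+C\Theta$. Thus (ii), (iii) and (iv) imply
\[
\sup_t|k(U_k(t)-U(t))-L(t,k)|\leq C\ell^7n^\theta.
\]
Together with \eqref{lin}, this is the assertion at integer times. By \eqref{mods} and the Borel--Cantelli lemma, replacing $K(t,\lfloor ns\rfloor)$ by $K(t,ns)$ adds only $O(\sqrt{\log n})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $(\epsilon_i)$ be i.i.d.\ uniform variables independent of $(X_i)$, and put $V_i:=F(X_i-)+\epsilon_i(F(X_i)-F(X_i-))$. The $V_i$ are uniform, and their strong mixing coefficients are at most those of $(X_i)$. Almost surely, $X_i\leq t$ is equivalent to $V_i\leq F(t)$ for all $t$. Apply case 2 of Theorem \ref{theo1} to $(V_i)$ and the kernel function of Example \ref{ex2}, and evaluate the Gaussian process at $F(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $V_i$ and $\tau_i$, $i\in\Z$, be independent, with $V_i$ uniform on $[0,1]$ and $\tau_i$ integer valued with $P(\tau_i>k)=(k+1)^{-a-1}$ for $k\geq0$. Call $i$ alive at time $k$ if $i\leq k<i+\tau_i$. The set of indices alive at time $k$ contains $k$ and is almost surely finite. Let $X_k:=V_i$, where $i$ is its smallest element. The sequence $(X_k)$ is stationary with uniform marginals.

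If no $i\leq0$ is alive at time $k$, then $(X_j)_{j\geq k}$ coincides with the sequence built from the indices $i\geq1$ alone, which is independent of $(X_j)_{j\leq0}$. Hence $\beta(k)\leq2\sum_{j\geq k}(j+1)^{-a-1}=O(k^{-a})$.

Let $A_i$ be the event that no index smaller than $i$ is alive at time $i$. It is determined by $(\tau_j)_{j<i}$ and has probability $\prod_{j\geq2}(1-j^{-a-1})>0$. By the ergodic theorem, the set of $i$ for which $A_i$ occurs has positive density, so $\sum_{i\geq3}\one_{A_i}/(i\log i)=\infty$ almost surely. With $m_i:=\lfloor(i\log i)^{1/(a+1)}\rfloor$ we have $P(\tau_i>m_i)\geq2^{-a-1}/(i\log i)$. By L\'evy's conditional Borel--Cantelli lemma, $A_i\cap\{\tau_i>m_i\}$ occurs infinitely often.

On this event, $X_i=\dots=X_{i+m_i}$. For $n=i+m_i$, the function $nU_n$ therefore has a jump of size at least $m_i+1$, and its distance from any continuous function is at least $(m_i+1)/2$. Since $n/i\to1$, the theorem follows.
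\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Let $\epsilon_n:=C\sqrt{\log n/n}$ with $C$ large, and $\rho_n:=n^{\theta'-1}\log^7n$. We combine Theorem \ref{theo1} with \eqref{modt} for $\epsilon=1$ and for $\epsilon=2\epsilon_n$. Almost surely, $\sup_t|U_n(t)-U(t)|\leq\epsilon_n$ for large $n$, and
\begin{equation}\label{osc}
\sup_{|U(t)-U(t')|\leq2\epsilon_n}|U_n(t)-U_n(t')-U(t)+U(t')|=O(\rho_n),
\end{equation}
because $\frac12+\frac\eta4=\frac34-\frac1{4c}$.

Let $p\in\I$ and $\hat t:=U_n^{-1}(p)$. Then $U_n(t)<p$ for $t<\hat t$ and $U_n(t)\geq p$ for $t>\hat t$. As $U$ is continuous, $|U(\hat t)-p|\leq\epsilon_n$. So for large $n$, uniformly in $p$, we have $\hat t\in(C_1,C_2)$ and $|\hat t-t_p|\leq C\epsilon_n$. Apply \eqref{osc} with $t'=t_p$, and let $t$ tend to $\hat t$ from both sides. This yields
\[
U(\hat t)-U(t_p)=p-U_n(t_p)+O(\rho_n).
\]
By Assumption \ref{ass2}, the left hand side equals $u(t_p)(\hat t-t_p)+O(\epsilon_n^{1+\kappa})$, and $\epsilon_n^{1+\kappa}=O(\rho_n)$. Division by $u(t_p)$ completes the proof.
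\end{proof}

\begin{proof}[Proof of Theorem \ref{theo4}]
For $k=\lfloor ns\rfloor$,
\[
k(U_k^{-1}(p)-t_p)-K'(p,ns)=kR_k(p)-\frac{k(U_k(t_p)-p)-K(t_p,ns)}{u(t_p)}.
\]
For each fixed $k$, $\sup_{p\in\I}|R_k(p)|$ is finite. So the first assertion follows from Theorems \ref{theo1} and \ref{theo3}. Integration with respect to $\pi$ gives the bound for $T_n$. The process $W$ is continuous, centered and Gaussian with covariance $\min\{s,s'\}\sigma^2$, hence a Brownian motion with variance parameter $\sigma^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{arcy}{\scshape M.A. Arcones, B. Yu}, Central limit theorems for empirical and $U$-processes of stationary mixing sequences, {\slshape J. Theoret. Probab.} {\bfseries 7} (1994) 47--71.
\bibitem{bahr}{\scshape B. von Bahr, C.-G. Esseen}, Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$, {\slshape Ann. Math. Statist.} {\bfseries 36} (1965) 299--303.
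\bibitem{bell}{\scshape A. Belloni, R.I. Oliveira}, A high dimensional central limit theorem for martingales, with applications to context tree models, preprint (2018).
\bibitem{berk}{\scshape I. Berkes, W. Philipp}, An almost sure invariance principle for the empirical distribution function of mixing random variables, {\slshape Z. Wahrsch. Verw. Gebiete} {\bfseries 41} (1977) 115--137.
\bibitem{bolt}{\scshape E. Bolthausen}, Exact convergence rates in some martingale central limit theorems, {\slshape Ann. Probab.} {\bfseries 10} (1982) 672--688.
\bibitem{boro}{\scshape S. Borovkova, R. Burton, H. Dehling}, Limit theorems for functionals of mixing processes with applications to $U$-statistics and dimension estimation, {\slshape Trans. Amer. Math. Soc.} {\bfseries 353} (2001) 4261--4318.
\bibitem{catt}{\scshape M.D. Cattaneo, R.P. Masini, W.G. Underwood}, Yurinskii's coupling for martingales, arXiv:2210.00362.
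\bibitem{dmr1}{\scshape J. Dedecker, F. Merlev\`ede, E. Rio}, Strong approximation results for the empirical process of stationary sequences, {\slshape Ann. Probab.} {\bfseries 41} (2013) 3658--3696.
\bibitem{dmr2}{\scshape J. Dedecker, F. Merlev\`ede, E. Rio}, Strong approximation of the empirical distribution function for absolutely regular sequences in $\R^d$, {\slshape Electron. J. Probab.} {\bfseries 19} (2014) no.~9, 1--56.
\bibitem{dmr3}{\scshape J. Dedecker, F. Merlev\`ede, E. Rio}, Deviation inequalities for dependent sequences with applications to strong approximations, arXiv:2307.02255.
\bibitem{depr}{\scshape J. Dedecker, C. Prieur}, New dependence coefficients. Examples and applications to statistics, {\slshape Probab. Theory Related Fields} {\bfseries 132} (2005) 203--236.
\bibitem{deh3}{\scshape H. Dehling, M. Denker, W. Philipp}, The almost sure invariance principle for the empirical process of $U$-statistic structure, {\slshape Ann. Inst. H. Poincar\'e Probab. Statist.} {\bfseries 23} (1987) 121--134.
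\bibitem{dehp}{\scshape H. Dehling, W. Philipp}, Almost sure invariance principles for weakly dependent vector-valued random variables, {\slshape Ann. Probab.} {\bfseries 10} (1982) 689--701.
\bibitem{dehl}{\scshape H. Dehling, M. Wendler}, Central limit theorem and the bootstrap for $U$-statistics of strongly mixing data, {\slshape J. Multivariate Anal.} {\bfseries 101} (2010) 126--137.
\bibitem{denk}{\scshape M. Denker, G. Keller}, Rigorous statistical procedures for data from dynamical systems, {\slshape J. Stat. Phys.} {\bfseries 44} (1986) 67--93.
\bibitem{eldan}{\scshape R. Eldan, D. Mikulincer, A. Zhai}, The CLT in high dimensions: quantitative bounds via martingale embedding, {\slshape Ann. Probab.} {\bfseries 48} (2020) 2494--2524.
\bibitem{gira}{\scshape D. Giraudo}, Functional central limit theorems for $U$-statistics of $\beta$-mixing data, arXiv:2605.30999.
\bibitem{hoef}{\scshape W. Hoeffding}, A class of statistics with asymptotically normal distribution, {\slshape Ann. Math. Statist.} {\bfseries 19} (1948) 293--325.
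\bibitem{kall}{\scshape O. Kallenberg}, {\slshape Foundations of Modern Probability}, 2nd ed., Springer, New York (2002).
\bibitem{kief}{\scshape J. Kiefer}, Deviations between the sample quantile process and the sample df, in: M.L. Puri (Ed.), {\slshape Nonparametric Techniques in Statistical Inference} (1970).
\bibitem{kmt}{\scshape J. Koml\'os, P. Major, G. Tusn\'ady}, An approximation of partial sums of independent RV's and the sample DF. I, {\slshape Z. Wahrsch. Verw. Gebiete} {\bfseries 32} (1975) 111--131.
\bibitem{ledo}{\scshape M. Ledoux, M. Talagrand}, {\slshape Probability in Banach Spaces}, Springer, Berlin (1991).
\bibitem{mies}{\scshape F. Mies, A. Steland}, Sequential Gaussian approximation for nonstationary time series in high dimensions, arXiv:2203.03237.
\bibitem{peli}{\scshape M. Peligrad, S. Utev}, A new maximal inequality and invariance principle for stationary sequences, {\slshape Ann. Probab.} {\bfseries 33} (2005) 798--815.
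\bibitem{rio}{\scshape E. Rio}, {\slshape Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}, Springer, Berlin (2000).
\bibitem{rous}{\scshape P.J. Rousseeuw, C. Croux}, Alternatives to the median absolute deviation, {\slshape J. Amer. Statist. Assoc.} {\bfseries 88} (1993) 1273--1283.
\bibitem{serf}{\scshape R.J. Serfling}, Generalized L-, M-, and R-statistics, {\slshape Ann. Statist.} {\bfseries 12} (1984) 76--86.
\bibitem{wend}{\scshape M. Wendler}, $U$-processes, $U$-quantile processes and generalized linear statistics of dependent data, {\slshape Stochastic Process. Appl.} {\bfseries 122} (2012) 787--807, arXiv:1009.5337.
\bibitem{yosh}{\scshape K. Yoshihara}, Limiting behavior of $U$-statistics for stationary, absolutely regular processes, {\slshape Z. Wahrsch. Verw. Gebiete} {\bfseries 35} (1976) 237--252.
\bibitem{yos2}{\scshape K. Yoshihara}, Note on an almost sure invariance principle for some empirical processes, {\slshape Yokohama Math. J.} {\bfseries 27} (1979) 105--110.
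\end{thebibliography}

\end{document}
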